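\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\Sring}{\mathsf{S}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ifrak}{\mathfrak{I}}
\newcommand{\paramq}{\mathfrak{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\md}{\operatorname{-mod}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
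\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title{On modular categories $\mathcal{O}$ for quantized symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev showed that the modular category $\mathcal{O}$ of a quantized symplectic resolution is standardly stratified, and that its associated graded is the reduction mod $p$ of the usual category $\mathcal{O}$. His theorem requires a regular rational parameter, a congruence condition on $p$, and several assumptions on the resolution. We prove it for every almost commutative algebra with an inner grading and a finite dimensional Cartan subquotient. This covers all conical symplectic singularities with an isolated torus fixed point, all parameters, and all large primes. The result is uniform in families, and the stratification exists once $p$ exceeds a fixed power of the height of the parameter. The remaining hypothesis cannot be dropped: the statement fails for $T^*(\operatorname{SL}_3/B)$ with a non-generic one-parameter subgroup. As an application, category $\mathcal{O}$ in characteristic $0$ is extension full at every parameter.
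\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper compares the category $\OCat$ of a quantization in characteristic $0$ with the finite dimensional representations of the same algebra in characteristic $p$.

\subsection{Representations in characteristic $0$}
Let $Y$ be a conical symplectic singularity and $\A$ a filtered quantization of $\C[Y]$. Examples are central reductions of enveloping algebras and of finite W-algebras, and spherical symplectic reflection algebras. Suppose that a torus $T$ acts on $\A$ in a Hamiltonian way. A one-parameter subgroup $\nu$ of $T$ gives a grading $\A=\bigoplus_i\A^i$ by the eigenvalues of $\operatorname{ad}h$ for an element $h\in\A$. The equivariant category $\OCat^T_\nu(\A)$ consists of the finitely generated $T$-equivariant modules whose degrees are bounded from above.

If the fixed locus $Y^\nu$ is finite, then the Cartan subquotient
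$$\Ca_\nu(\A)=\A^0/\sum_{i>0}\A^{-i}\A^i$$
is finite dimensional, and $\OCat^T_\nu(\A)$ is the category of graded modules over a finite dimensional algebra. If $Y$ has a symplectic resolution with finitely many fixed points and the parameter of $\A$ is regular, the category is highest weight \cite{BLPW}. In general it is not, as the singular block for $\mathfrak{sl}_2$ shows.

\subsection{Representations in characteristic $p\gg0$}
Let $\A_\F$ be a reduction of $\A$ to $\F=\overline{\F}_p$. The modular category $\tilde\OCat(\A_\F)$ consists of all finite dimensional $T$-equivariant $\A_\F$-modules. The main result of Losev's paper, \cite[Theorem 9.4]{L}, says that
\begin{itemize}
\item[(i)] $\tilde\OCat(\A_\F)$ has a standardly stratified structure;
\item[(ii)] its associated graded is the reduction mod $p$ of $\OCat^T_\nu(\A)$;
\item[(iii)] its standard and proper standard objects are the reductions of the indecomposable projective and of the simple objects of $\OCat^T_\nu(\A)$.
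\end{itemize}
The hypotheses there are as follows. The variety $Y$ has conical slices and a symplectic resolution with finitely many fixed points. The resolution and its microlocal quantization are defined over a finite localization of $\Z$. The essential hyperplanes are rational, and $\A_\F$ has a $p$-center. The parameter is rational and regular. Finally, $p+1$ is divisible by a certain integer.

Regularity is central to that proof, which first constructs a highest weight structure on $\tilde\OCat(\A_\F)$. The regular locus was studied further in \cite{L_loc}, and the theorem was applied to rational Cherednik algebras in \cite{BL}. Subquotients of a similar kind occur for reductive groups and their hyperalgebras, see \cite{Soergel,Fiebig,Zhu}.

\subsection{Standardly stratified structures}
Our main result, Theorem \ref{Thm:main}, is that (i)--(iii) hold for all large $p$ as soon as $\gr\A$ is commutative and finitely generated and
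$$\dim\Ca_\nu(\A)<\infty.$$
Thus the hypotheses above can all be replaced by the finiteness of $Y^\nu$. In particular, the parameter may be singular or irrational, and $Y$ need not have a symplectic resolution.

We deduce this from a criterion that is valid in every characteristic, Theorem \ref{Thm:SS}. Suppose that the highest degrees of the simples in a block can be grouped into intervals, so that below each interval of width $w$ there is a gap of length $(w+2)^C$. Then this grouping defines a standardly stratified structure. The constant $C$ depends only on the family of algebras, and not on the parameter or the field. This has two consequences.
\begin{itemize}
\item One bound on $p$ serves all parameters in $\F$ at once. Each of them is the reduction of a characteristic $0$ parameter for which (i)--(iii) hold (Corollary \ref{Cor:uniform}).
\item For a rational parameter of height $\mathsf{H}$, claims (i) and (ii) hold for all $p>\mathsf{H}^{C'}$ (Corollary \ref{Cor:height}).
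\end{itemize}
The gap has to grow at least linearly in $w$ (Example \ref{Ex:gap}). We do not know whether linear growth is enough. We also give no bound in terms of $\mathsf H$ for (iii), and we do not study the translation functors that are used in \cite{L} to move the parameter inside a $p$-alcove.

\subsection{Non-isolated fixed points}
Claims (i) and (ii) make sense for any $\nu$, so one would like to drop the finiteness of $Y^\nu$ as well. We show that (ii) survives, and that projectives are still filtered by objects induced from the strata (Proposition \ref{Prop:nonisolated}). But (i) is false. For $T^*(\operatorname{SL}_3/B)$, a regular parameter and a non-generic $\nu$, the standardization functor is not exact for any large $p$ (Proposition \ref{Prop:counter}).

\subsection{Methods and an application}
There are three ingredients. The first is an Artin--Rees lemma for the left ideals $\A\A^{>n}$. As in commutative algebra, it is proved with a Rees algebra. It replaces the Ext vanishing between Verma and dual Verma modules used in \cite{L}. The second is a proof of exactness by counting dimensions. It uses Macaulay's bound on Hilbert functions, in the spirit of Gotzmann's flatness criterion \cite{Gotzmann}. The third is a construction of finite dimensional quotients that needs no $p$-center. The truncated projectives we work with go back to \cite{RW} and are also used in \cite[Section 8]{L}.

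The Artin--Rees lemma is also useful in characteristic $0$. It shows that $D^b(\OCat_\nu(\A))\to D^b(\A\md)$ is fully faithful for every quantization and every $\nu$ (Theorem \ref{Thm:full}). For resolutions with isolated fixed points and Zariski generic parameters this is proved in \cite[Section 5.2 and Appendix]{BLPW}; see also \cite[Proposition 4.15]{L}.

\section{Preliminaries on quantizations}
\subsection{Almost commutative algebras}\label{SS_ac}
Let $\Ring$ be a commutative Noetherian ring, $T$ a split torus with character lattice $\X$, and $\nu$ a primitive one-parameter subgroup of $T$. By ``graded'' we mean $\X$-graded. The {\it degree} of a weight $\kappa$ is $\langle\nu,\kappa\rangle$, and $M^i$ is the sum of the components $M_\kappa$ of degree $i$. We fix $\varpi\in\X$ of degree $1$ and write $\X_0$ for the sublattice of degree $0$. The module $M\langle\kappa\rangle$ is $M$ with all weights increased by $\kappa$.

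A graded $\Ring$-algebra $\A$ is {\it almost commutative} if it has an exhaustive $\Z_{\geqslant0}$-filtration by graded submodules such that $\Gr=\gr\A$ is commutative and is generated over $\Ring$ by finitely many elements of positive order. Here {\it order} means filtration degree. Throughout, $\A$ is such an algebra, and $h\in\A$ is an element of weight $0$ with $[h,a]=ia$ for $a\in\A^i$. A subscript denotes base change.

The following standard facts are proved by passing to $\Gr$. Almost commutative algebras are Noetherian. They are closed under base change, tensor products and taking opposites. The subalgebras $\A^{\geqslant0},\A^{\leqslant0},\A^0$ are almost commutative, and each $\A^i$ is finitely generated over $\A^0$ on either side. If $\Ring$ is a domain, a finitely generated $\A$-module becomes free over $\Ring$ after inverting one nonzero element; this is generic freeness, \cite[Theorem 14.4]{Eisenbud}.

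We will need bounds that hold for all fields over $\Ring$ at once. By Noetherian induction, in proving such a bound we may assume that $\Ring$ is a domain and may invert one nonzero element.

Fix generators $x_1,\ldots,x_s$ of $\Gr$, with $s\geqslant1$, that are homogeneous for weight and order. Let $e>0$ be a common multiple of their nonzero degrees. For each $x_k$ of nonzero degree, let $y_k$ be its power of degree $\pm e$. A monomial of degree $\leqslant -se$ is divisible by some $y_k$ of degree $-e$. Hence
\begin{equation}\label{eq:veronese}
\Gr^{-i-e}=\sum_{\deg y_k=-e}y_k\Gr^{-i}\qquad(i\geqslant se),
\end{equation}
and likewise in positive degrees. This remains true after any base change.

We consider two conditions on $\Ca_\nu(\A)=\A^0/\sum_{i>0}\A^{-i}\A^i$.
\begin{itemize}
\item[(A)] There is a monic $f\in\Ring[t]$ with $f(h)=0$ in $\Ca_\nu(\A)$.
\item[(F)] $\Ca_\nu(\A)$ is a finitely generated $\Ring$-module.
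\end{itemize}
Condition (F) implies (A). Both are stable under base change.

\subsection{Quantizations of symplectic singularities}
Let $Y$ be a complex affine Poisson variety such that $\C[Y]$ is positively graded and the bracket has negative degree. Assume that $Y$ is a finite union of locally closed symplectic leaves. This holds for conical symplectic singularities \cite[Theorem 2.3]{Kaledin}. Let $\A$ be a filtered quantization of $\C[Y]$ with a Hamiltonian action of $T$ by filtered automorphisms.

\begin{Lem}\label{Lem:conditions}
The algebra $\A$ satisfies (A). If $Y^\nu$ is finite, it satisfies (F).
\end{Lem}
\begin{proof}
The algebra $\Ca=\gr\Ca_\nu(\A)$ is a Poisson quotient of $\C[Y]^0$, and its spectrum lies in $Y^\nu$. This proves the second claim.

The Poisson center of $\Ca$ contains the associated graded of the subalgebra generated by $h$. So for the first claim it suffices to show that this center is finite dimensional. The fixed loci in the leaves are symplectic, and their tangent spaces are spanned by the Hamiltonian vector fields of $\C[Y]^0$. Hence a Poisson prime $\mathfrak q\subset\Ca$ defines the closure of a component of such a locus, and the fraction field $\mathbb L$ of $\Ca/\mathfrak q$ has Poisson center $\C$.

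In characteristic $0$, associated primes are stable under derivations \cite{Seidenberg}. Take the annihilator of a maximal associated prime, pass to the quotient, and repeat. This filters $\Ca$ by finitely many Poisson ideals, with each subquotient $M$ torsion free over some $\Ca/\mathfrak q$. Consider elements of $M$ killed by all operators $\{a,\cdot\}$. If they are independent over $\C$, they are independent over $\mathbb L$: apply $\{a,\cdot\}$ to a shortest relation having one coefficient equal to $1$. So they span a space of dimension at most the rank of $M$.
\end{proof}

If $Y$ has an equivariant projective resolution with finitely many $\nu$-fixed points, then $Y^\nu$ is finite. So (F) holds in the setting of \cite{L}.

The quantizations of a conical symplectic singularity are the fibers of one almost commutative algebra over a polynomial ring $\C[\paramq]$, see \cite{L_orbit}. When $Y^\nu$ is finite, this family satisfies (F) by the graded Nakayama lemma.

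\subsection{$\Ring$-forms}\label{SS_forms}
An almost commutative algebra over $\C$ or $\C[\paramq]$ is finitely presented. Almost commutativity, the property of $h$, and (A) are each expressed by finitely many identities among generators. So is (F): it says that each of finitely many elements, whose ordered monomials span $\A^0$, satisfies a monic equation in $\Ca_\nu(\A)$. Hence the algebra has a form with the same properties over $\Ring_0$ or $\Ring_0[\paramq]$, for a finitely generated subring $\Ring_0\subset\C$. Such a ring maps to $\overline\F_p$ for all but finitely many $p$.

\section{Preliminaries on categories $\OCat$}
\subsection{Blocks and truncated projectives}
Assume (A). For $n\geqslant0$ put $Q_n=\A/\A\A^{>n}$. Right multiplication by $h$ is an endomorphism of $Q_n$.

\begin{Lem}\label{Lem:poly}
This endomorphism is killed by $f_n(t)=\prod_{j=0}^nf(t+j)$.
\end{Lem}
\begin{proof}
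Put $J_n=\sum_{i>n}\A^{-i}\A^i$, so that $J_{-1}=\A^0$ and $f(h)\in J_0$. For $a\in\A^{-n}$ and $b\in\A^n$ we have $f(h+n)ab=af(h)b\in J_n$. Thus $f(h+n)J_{n-1}\subset J_n$, and $f_n(h)\in J_n$ by induction.
\end{proof}

The module $Q_n$ has a filtration with quotients $\A\A^{\geqslant j}/\A\A^{>j}$, $0\leqslant j\leqslant n$. Put
\begin{equation}\label{eq:D}
\D_{j,i}=(\A\A^{\geqslant j}/\A\A^{>j})^{j-i}.
\end{equation}
This is zero for $i<0$, and is a quotient of $\A^{-i}\otimes_{\A^0}\Ca_\nu(\A)\otimes_{\A^0}\A^j$ for $i\geqslant0$. So under (F) all $\D_{j,i}$ and $Q_n^i$ are finitely generated over $\Ring$.

For the rest of this section the base ring is a field $\F$ of any characteristic. We write $\OCat=\OCat^T_\nu(\A)$ for the category of finitely generated graded modules with degrees bounded from above, and $\tilde\OCat$ for the subcategory of finite dimensional modules. Unless we say otherwise, $\Hom$ and $\Ext$ are taken in the category of all graded modules.

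Each $M\in\OCat$ is a quotient of a finite sum of modules $Q_n\langle\kappa\rangle$. In particular, under (F) all $M^i$ are finite dimensional. For $\alpha\in\F$, the {\it block} $\OCat^\alpha$ consists of those $M$ for which $h-\alpha-i$ is nilpotent on $M^i$ for all $i$. By Lemma \ref{Lem:poly}, it is a direct summand of $\OCat$, and $\OCat=\bigoplus_\alpha\OCat^\alpha$ if $f$ splits over $\F$.

Fix $\alpha$. Let $\OCat_{\leqslant z}\subset\OCat^\alpha$ be the Serre subcategory of modules with degrees $\leqslant z$. Let $Q_n[\gamma]$ be the generalized $\gamma$-eigenspace of right multiplication by $h$. For $\kappa$ of degree $i\leqslant z$, the module
$$P_z(\kappa)=Q_{z-i}[\alpha+i]\langle\kappa\rangle$$
represents the functor $M\mapsto M_\kappa$ on $\OCat_{\leqslant z}$. So these modules are projective generators of $\OCat_{\leqslant z}$.

\begin{defi}
An integer $z$ is {\it critical} (for $\alpha$) if $\alpha+z$ is a root of the minimal polynomial of $h$ in $\Ca_\nu(\A)$.
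\end{defi}

The top component of a module is a $\Ca_\nu(\A)$-module, so the top degree of a nonzero object of $\OCat^\alpha$ is critical. If $(z,z']$ contains no critical integer, then $\OCat_{\leqslant z}=\OCat_{\leqslant z'}$, and the natural map $P_{z'}(\kappa)\to P_z(\kappa)$ is an isomorphism.

\subsection{Subquotient categories}\label{SS_subq}
For an interval $I=[a,b]\subset\Z$ put
$$\OCat_I=\OCat_{\leqslant b}/\OCat_{<a},\qquad P_I=\bigoplus_{i\in I}P_b(i\varpi).$$
Define $\tilde\OCat_I$ in the same way from finite dimensional modules. Let $B_I$ be the opposite of the $\X_0$-graded algebra of degree $0$ endomorphisms of $P_I$. We write $B_I\md$ for the category of finitely generated $\X_0$-graded $B_I$-modules.

Since $P_I$ is projective, the functor
$$\pi_I:M\mapsto\bigoplus_{\kappa\in\X_0}\Hom(P_I\langle\kappa\rangle,M)=\bigoplus_{i\in I}M^i$$
identifies $\OCat_I$ with $B_I\md$. Its left adjoint is the {\it standardization functor} $\Delta_I=P_I\otimes_{B_I}\bullet$, and $\pi_I\Delta_I\cong\operatorname{id}$. The simples of $\OCat_I$ correspond to the simples of $\OCat^\alpha$ with top degree in $I$.

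\begin{Lem}\label{Lem:counit}
Suppose $K\in\OCat_{\leqslant b}$ and $\Hom(K,M)=\Ext^1(K,M)=0$ for all $M\in\OCat_{<a}$. Then $\Delta_I\pi_IK\to K$ is an isomorphism.
\end{Lem}
\begin{proof}
The kernel and the cokernel lie in $\OCat_{<a}$. So the map is onto and splits. But $\Delta_I\pi_IK$ has no nonzero quotient in $\OCat_{<a}$.
\end{proof}

We will use a left-right symmetry. For $i,j\leqslant b$, the space $E(j,i)=P_b(i\varpi)^j$ is the summand of
$$\A^{j-i}\Big/\sum_{k>b}\A^{j-k}\A^{k-i}$$
on which $h$ has generalized eigenvalue $\alpha+i$ on the right, or equivalently $\alpha+j$ on the left. With the products induced from $\A$, we have
\begin{equation}\label{eq:E}
B_I=\bigoplus_{i,j\in I}E(j,i),\quad P_I^j=\bigoplus_{i\in I}E(j,i),\quad \pi_IP_b(i\varpi)=\bigoplus_{j\in I}E(j,i).
\end{equation}
Replacing $(\A,\nu,h)$ by $(\A^{opp},-\nu,h)$ preserves (A), (F) and the critical integers, and interchanges $E(j,i)$ with $E(i,j)$.

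\subsection{Standardly stratified categories}
We use the definition of \cite{LW}. Let $\mathcal C$ be the category of finite dimensional $\X_0$-graded modules over a finite dimensional algebra, with a pre-order on its simples. An equivalence class $\xi$ gives a stratum $\mathcal C_\xi=\mathcal C_{\preceq\xi}/\mathcal C_{\prec\xi}$. Let $\Delta_\xi$ be left adjoint to the quotient functor. The {\it standard} and {\it proper standard} objects are the images under $\Delta_\xi$ of the indecomposable projectives and of the simples of $\mathcal C_\xi$. The sum of the strata is the {\it associated graded} category. The axioms are as follows.
\begin{itemize}
\item[(SS1)] Every $\Delta_\xi$ is exact.
\item[(SS2)] The projective cover of a simple in $\xi$ maps onto the corresponding standard object, and the kernel is filtered by standard objects from classes $\xi'\succ\xi$.
\end{itemize}

\begin{defi}
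A {\it cover} for $\alpha$ is a collection of disjoint finite intervals whose union contains all critical integers. It pre-orders the simples of $\OCat^\alpha$ according to the interval containing the top degree. The cover {\it defines a standardly stratified structure} on $\OCat^\alpha$ if $\OCat_\Ifrak$ satisfies (SS1) and (SS2) whenever $\Ifrak$ is the convex hull of finitely many of its intervals. We use the same terminology for $\tilde\OCat^\alpha$.
\end{defi}

This is \cite[Definition 9.1]{L}, except that no highest weight structure is required.

\section{Ext vanishing}
\subsection{An Artin--Rees lemma}
Put $U=\A^{\geqslant0}$ and
$$Z_n(\A)=\Tor^U_1(\A,U/U^{>n})=\ker(\A\otimes_UU^{>n}\to\A).$$

\begin{Prop}\label{Prop:AR}
\begin{enumerate}
\item There is $N\geqslant1$ such that the map $Z_{n+N}(\A_\F)\to Z_n(\A_\F)$ is zero for all $n\geqslant0$ and all fields $\F$ over $\Ring$.
\item Let $\Ring$ be a field and $k\geqslant1$. There is $N_k$ such that the map $\Tor_k^U(\A,U/U^{>n+N_k})\to\Tor_k^U(\A,U/U^{>n})$ is zero for all $n\geqslant 0$.
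\end{enumerate}
\end{Prop}
\begin{proof}
Form the Rees algebra
$$\tilde U=\bigoplus_{n\in\Z}U^{\geqslant n}t^{-n}\subset U[t^{\pm1}].$$
It contains $U=Ut^0$. The map $u\mapsto ut^{-i}$ for $u\in U^i$ extends to an isomorphism $U[t]\cong\tilde U$. So $\A\otimes_\Ring\tilde U^{opp}$ is almost commutative, and
$$\mathcal M=\A\otimes_U\tilde U=\bigoplus_{n\in\Z}\A\otimes_UU^{\geqslant n}$$
is a cyclic module over it. The central element $t$ acts by the natural maps from the $n$th summand to the $(n-1)$st. The summands with $n\leqslant0$ equal $\A$. Hence the $t$-torsion of $\mathcal M$ is $\bigoplus_{n\geqslant 0} Z_n(\A)$. The formation of $\mathcal M$ commutes with base change.

For (1) we need $N$ with $\ker t^N=\ker t^{N+1}$ on every $\mathcal M_\F$. We may assume that $\Ring$ is a domain. Since $\mathcal M$ is Noetherian, the equality holds on $\mathcal M$ for some $N$. After inverting an element, $\mathcal M$, $\mathcal M/t^N\mathcal M$ and $\mathcal M/t^{N+1}\mathcal M$ are free over $\Ring$. Then both kernels commute with base change, and (1) follows.

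In (2) we may assume $k\geqslant2$. Then the modules in question are the components of $\Tor^U_{k-1}(\A,\tilde U)$. Resolve the bimodule $U$ by finitely generated free bimodules $F_\bullet$. The complex $\A\otimes_UF_\bullet\otimes_U\tilde U$ computes this Tor, which is therefore finitely generated over $\A\otimes\tilde U^{opp}$. Its components with $n\leqslant0$ vanish. So $t$ acts on it locally nilpotently, hence nilpotently.
\end{proof}

From now on $N$ denotes the constant in (1).

\subsection{Filtrations on projectives}
Now we work over a field $\F$ over $\Ring$ and omit the subscript. Let $M$ be a graded module with degrees $\leqslant n$. There is a spectral sequence, compatible with increasing $n$,
\begin{equation}\label{eq:ss}
\Ext^j_\A\big(\Tor_k^U(\A,U/U^{>n}),M\big)\Rightarrow\Ext^{j+k}_U(U/U^{>n},M).
\end{equation}
The module $U^{>n}$ has a free resolution with all generators in degrees $>n$. So the right hand side vanishes for $j+k>0$. Since $\Tor_0^U(\A,U/U^{>n})=Q_n$, we get a natural isomorphism
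\begin{equation}\label{eq:ext2}
\Ext^2_\A(Q_n,M)\cong\Hom_\A(Z_n(\A),M).
\end{equation}

\begin{Prop}\label{Prop:layer}
Assume (A). Let $I=[a,b]$, and suppose that $[a-N,a)$ contains no critical integer. Let $P$ be projective in $\OCat_{\leqslant b}$ and let $P'$ be its largest quotient in $\OCat_{<a}$. Then the sequence
$$0\to\Delta_I\pi_IP\to P\to P'\to0$$
is exact.
\end{Prop}
\begin{proof}
Put $z=a-N-1$, and let $M\in\OCat_{<a}=\OCat_{\leqslant z}$. By (\ref{eq:ext2}) and Proposition \ref{Prop:AR}(1), the map
$$\Ext^2(P_z(\kappa),M)\to\Ext^2(P_{z+N}(\kappa),M)$$
is zero. It is also bijective, because $(z,z+N]$ contains no critical integer. So $\Ext^2(\bullet,M)$ vanishes on all projectives of $\OCat_{<a}$, and in particular on $P'$.

Let $K=\A P^{\geqslant a}$ be the kernel of $P\to P'$. Clearly $\Hom(K,M)=0$. The exact sequence $\Ext^1(P,M)\to\Ext^1(K,M)\to\Ext^2(P',M)$ gives $\Ext^1(K,M)=0$. Since $\pi_IK=\pi_IP$, Lemma \ref{Lem:counit} finishes the proof.
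\end{proof}

\section{Modular categories $\OCat$}
In this section the base field has characteristic $p>0$, and (A) holds. We show that $\tilde\OCat$ has enough objects.

\begin{Lem}\label{Lem:finite}
Let $M\in\OCat$ and $a\in\Z$. Suppose that $M$ has no nonzero submodule concentrated in degrees $<a$. Then the degrees of $M$ are bounded from below.
\end{Lem}
\begin{proof}
Give $\bar\A=\A/\operatorname{Ann}M$ the quotient filtration. The elements $x_k$ generate $\gr\bar\A$. Let $i_k$ be the degree and $d_k>0$ the order of $x_k$. It suffices to show that every $x_k$ with $i_k<0$ is nilpotent in $\gr\bar\A$, since then the degrees of $\bar\A$ are bounded from below.

Assume the contrary. Let $\rho>0$ be the maximum of $-i_k/d_k$ over the non-nilpotent generators, attained at $k=1$, say. The nilpotent generators have bounded exponents in nonzero monomials. So there is $c$ such that every nonzero element of $\bar\A$ of degree $i$ and order $\leqslant d$ satisfies
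\begin{equation}\label{eq:slope}
-i\leqslant\rho d+c.
\end{equation}
Lift $x_1$ to a weight vector $u\in\bar\A$. If $v$ has degree $i$ and order $\leqslant d$, then $(\operatorname{ad}u)^mv$ has degree $i-m\rho d_1$ and order $\leqslant d+m(d_1-1)$. By (\ref{eq:slope}) it vanishes for $m\gg0$.

Hence, for a large power $m$ of $p$, the derivation $\operatorname{ad}(u^m)=(\operatorname{ad}u)^m$ kills a set of generators, so $u^m$ is central. For $l\gg0$ the submodule $u^{ml}M$ lies in degrees $<a$, so it is zero. Thus $u^{ml}=0$ in $\bar\A$, and $x_1$ is nilpotent. This is a contradiction.
\end{proof}

\begin{Cor}\label{Cor:finite}
The functor $\pi_I$ identifies $\tilde\OCat_I$ with the category of finite dimensional graded $B_I$-modules. Under (F), we have $\tilde\OCat_I=\OCat_I$.
\end{Cor}
\begin{proof}
The functor $\tilde\OCat_I\to\OCat_I$ is fully faithful, because $\tilde\OCat$ is a Serre subcategory of $\OCat$. Let $V\in B_I\md$ be finite dimensional. Each $\A^j$ is finitely generated over $\A^0$, so all $\Delta_I(V)^i$ are finite dimensional. By Lemma \ref{Lem:finite}, the quotient of $\Delta_I(V)$ by its largest submodule in $\OCat_{<a}$ is finite dimensional. Its image under $\pi_I$ is $V$.
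\end{proof}

\section{Standardly stratified structures}
\subsection{Main result}
\begin{Thm}\label{Thm:SS}
Let the $\Ring$-algebra $\A$ satisfy (F). There is an integer $C$ with the following property. Let $\F$ be any field over $\Ring$ and let $\alpha\in\F$. Take a cover for $\alpha$ such that, for each of its intervals $I=[a,b]$,
\begin{equation}\label{eq:gap}
[a-(b-a+2)^C,a)\text{ contains no critical integer.}
\end{equation}
Then the cover defines a standardly stratified structure on $\OCat^\alpha(\A_\F)$, with strata $B_I\md$ and standardization functors induced by the $\Delta_I$. If $\operatorname{char}\F>0$, the same holds for $\tilde\OCat^\alpha(\A_\F)$.
\end{Thm}

The main step is the following proposition.

\begin{Prop}\label{Prop:exact}
Assume (F). There is $C$ such that, for all $\F$, all $\alpha$, and all $I$ satisfying (\ref{eq:gap}), the functor $\Delta_I$ is exact.
\end{Prop}

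All constants in this section are independent of $\F$, $\alpha$ and $I$.

\subsection{Hilbert functions}
\subsubsection{Theorems of Macaulay and Gotzmann}
Call a function $H(n)$, $n\geqslant1$, {\it admissible} if it is the Hilbert function of a finitely generated graded module that is generated in degree $0$ over a standard graded polynomial ring. Filtering by cyclic modules shows that $H$ is a sum of Hilbert functions of standard graded algebras. So for $n\geqslant1$ it is the Hilbert function of a single standard graded algebra, their fiber product over the field. The two results below therefore apply to $H$.

For $n\geqslant1$, every $m\geqslant0$ is uniquely a sum $\binom{k_n}{n}+\ldots+\binom{k_l}{l}$ with $k_n>\ldots>k_l\geqslant l\geqslant1$. Put $m^{\langle n\rangle}=\sum_j\binom{k_j+1}{j+1}$. This is an increasing function of $m$. Macaulay's theorem \cite[Theorem 4.2.10]{BH} says that
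\begin{equation}\label{eq:macaulay}
H(n+1)\leqslant H(n)^{\langle n\rangle}.
\end{equation}
By \cite[Theorem 4.3.2]{BH}, the Hilbert polynomial has the form
\begin{equation}\label{eq:gotzmann}
\bar H(n)=\sum_{l=1}^g\binom{n+a_l-l+1}{a_l},\qquad a_1\geqslant\ldots\geqslant a_g\geqslant0.
\end{equation}
The integer $g$ is the {\it Gotzmann number}. For $n\geqslant\max(g,1)$, the $l$th term equals $\binom{n+a_l-l+1}{n-l+1}$, and therefore
\begin{equation}\label{eq:maximal}
\bar H(n+1)=\bar H(n)^{\langle n\rangle}.
\end{equation}

\begin{Lem}\label{Lem:gotzmann}
Suppose that $\deg\bar H<s$ and that the coefficients of $\bar H$ are at most $m\geqslant2$ in absolute value. Then $g\leqslant m^{c(s)}$, where $c(s)$ depends only on $s$.
\end{Lem}
\begin{proof}
Let $g_d$ be the number of $l$ with $a_l\geqslant d$, so that $g_s=0$ and $g_0=g$. The coefficient of $n^d$ in (\ref{eq:gotzmann}) is $(g_d-g_{d+1})/d!$ plus the contributions of the first $g_{d+1}$ terms. Each contribution has absolute value at most $(g_{d+1}+s+1)^s$. Now use descending induction on $d$.
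\end{proof}

\subsubsection{Modules in $\OCat$}
We assume (F). The numbers $s,e$ are those of Section \ref{SS_ac}.

\begin{Lem}\label{Lem:admissible}
Let $M\in\OCat(\A_\F)$ be generated in degrees $\geqslant-w$, and let $r\geqslant w+se$. Then $n\mapsto\dim M^{-r-ne}$ is admissible.
\end{Lem}
\begin{proof}
Give $M$ the good filtration defined by such generators. By (\ref{eq:veronese}), the module $\bigoplus_{n\geqslant0}(\gr M)^{-r-ne}$ is generated by $(\gr M)^{-r}$ over the polynomial ring in the $y_k$ of degree $-e$.
\end{proof}

\begin{Lem}\label{Lem:D}
There are $i_0\geqslant se$ and $C_1$ such that the spaces (\ref{eq:D}), formed for any $\A_\F$, have the following properties.
\begin{enumerate}
\item For $j\geqslant0$ and $i\geqslant i_0$, the function $n\mapsto\dim\D_{j,i+ne}$, $n\geqslant0$, is a polynomial of degree $<s$.
\item $\dim\D_{j,i}\leqslant C_1(i+1)^s(j+1)^s$ for $i,j\geqslant0$.
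\end{enumerate}
\end{Lem}
\begin{proof}
Over any base, $\D=\bigoplus_{j,i}\D_{j,i}$ is a cyclic bigraded module over $\A^{\leqslant0}\otimes(\A^{\geqslant0})^{opp}$.

First fix $\F$. The components of $\gr\D$ are finite dimensional. By (\ref{eq:veronese}) and its positive analog, $\gr\D$ is finitely generated over the polynomial ring in the $y_k$. So
$$\sum_{j,i}\dim\D_{j,i}\,u^jv^i=\frac{q(u,v)}{(1-u^e)^s(1-v^e)^s}$$
for a polynomial $q$. This gives (1) and (2) for this field.

It remains to see that only finitely many such series occur as $\F$ varies. We may assume that $\Ring$ is a domain and that $\D$ is free over $\Ring$. Then all $Q_j^i$ are projective of finite rank over $\Ring$. The modules $Q_j$ commute with base change, so the dimensions do not depend on $\F$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:exact}}
After a shift we may assume $I=[-w,0]$. Write $B,\Delta$ for $B_I,\Delta_I$.

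{\it Step 1}. Put $Q=\bigoplus_{j=0}^wQ_j\langle-j\varpi\rangle$. Then $Q=P_I\oplus Q'$ for some $Q'$, and
$$\dim Q^{-r}=\sum_{0\leqslant j'\leqslant j\leqslant w}\dim\D_{j',\,r+j'-j}.$$
Let $w+i_0\leqslant r<w+i_0+e$, and put $H_r(n)=\dim Q^{-r-ne}$. This function is admissible by Lemma \ref{Lem:admissible}. By Lemma \ref{Lem:D}(1) it is a polynomial of degree $<s$ for all $n\geqslant0$. By Lemma \ref{Lem:D}(2) and interpolation, its coefficients are bounded by $(w+2)^{C_2}$.

By Lemma \ref{Lem:gotzmann}, the Gotzmann numbers of all $H_r$ are at most $g:=(w+2)^{C_3}$. Choose $C$ so that $(w+2)^C\geqslant i_0+e+ge$ for all $w\geqslant0$.

{\it Step 2}. For $V\in B\md$, let $V^{ss}$ be the direct sum of its composition factors. Put
$$\delta_i(V)=\dim\Delta(V^{ss})^i-\dim\Delta(V)^i.$$
Since $\Delta$ is right exact, an exact sequence $0\to V'\to V\to V''\to0$ gives
\begin{equation}\label{eq:defect}
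\delta_i(V)=\delta_i(V')+\delta_i(V'')+\dim\ker(\Delta V'\to\Delta V)^i.
\end{equation}
By induction on the length, $\delta_i\geqslant0$. The kernel in (\ref{eq:defect}) is killed by $\pi_I$, so it lies in $\OCat_{<-w}$. By (\ref{eq:gap}) its degrees are less than $-w-(w+2)^C$. The same induction shows that
\begin{equation}\label{eq:initial}
\delta_i=0\quad\text{for }i\geqslant-(w+i_0+e+ge).
\end{equation}

{\it Step 3}. The module $M=\Delta(B^{ss})\oplus Q'$ is generated in degrees $\geqslant-w$. Since $\Delta(B)=P_I$, the admissible function $H'_r(n)=\dim M^{-r-ne}$ satisfies
$$H'_r(n)=H_r(n)+\delta_{-r-ne}(B)\geqslant H_r(n).$$
By (\ref{eq:initial}), equality holds for $n=g$. If it holds for some $n\geqslant g$, then (\ref{eq:macaulay}) and (\ref{eq:maximal}) give
$$H'_r(n+1)\leqslant H'_r(n)^{\langle n\rangle}=H_r(n)^{\langle n\rangle}=H_r(n+1).$$
So equality holds for all $n\geqslant g$. Together with (\ref{eq:initial}), this gives $\delta_i(B)=0$ for all $i$.

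{\it Step 4}. Every $V$ is a quotient of a finite sum of $\X_0$-shifts of $B$. By (\ref{eq:defect}), $\delta_i(V)=0$ for all $i$ and $V$. Then (\ref{eq:defect}) shows that $\Delta$ preserves injections. \qed

\subsection{Proof of Theorem \ref{Thm:SS}}
Choose $C$ so that $2^C\geqslant N$ and Proposition \ref{Prop:exact} holds for both $(\A,\nu)$ and $(\A^{opp},-\nu)$. We keep this $C$ for the rest of the paper.

Let $I=[a,b]$ belong to the cover. By (\ref{eq:E}), exactness for $\A^{opp}$ says that the finite dimensional graded left $B_I$-modules $\pi_IP_b(i\varpi)$ are flat, hence projective. So $\pi_I$ sends the projectives of $\OCat_{\leqslant b}$ to projectives.

Let $I_k=[a_k,b_k]$, $k=1,\ldots,m$, be consecutive intervals of the cover, and put $\Ifrak=[a_1,b_m]$. The algebra $B_\Ifrak$ is finite dimensional. We have $\OCat_{\leqslant b_{k-1}}=\OCat_{<a_k}$. So the strata of $\OCat_\Ifrak$ are the categories $\OCat_{I_k}$, and the standardization functors are $\pi_\Ifrak\Delta_{I_k}$. These are exact, which is (SS1).

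Let $L\in\OCat^\alpha$ be simple with top degree in $I_l$. Apply $\Delta_\Ifrak$ to the projective cover of $\pi_\Ifrak L$. We get a projective $P\in\OCat_{\leqslant b_m}$ with a unique maximal graded submodule and with head $L$. Let $P_k$ be its largest quotient in $\OCat_{\leqslant b_k}$, where $b_0=a_1-1$. Then $P_m=P$, $P_l\neq0$, and $P_k=0$ for $k<l$.

By Proposition \ref{Prop:layer}, the kernel of $P_k\to P_{k-1}$ is $\Delta_{I_k}(V_k)$, where $V_k=\pi_{I_k}P_k$. We have seen that $V_k$ is projective. The module $P_l=\Delta_{I_l}(V_l)$ has simple head $L$, so $V_l$ is the projective cover of $\pi_{I_l}L$. Applying $\pi_\Ifrak$ gives (SS2).

The claim about $\tilde\OCat^\alpha$ follows from Corollary \ref{Cor:finite}. \qed

\subsection{The size of the gap}\label{SS_gap}
Suppose that $\A$ is a quotient of an enveloping algebra. Let $K\in\OCat^\alpha$ be a Verma module for the parabolic subalgebra defined by $\nu$, with top degree in $I=[a,b]$. An extension of $K$ by an object of $\OCat_{<a}$ has the same top component as $K$, so it splits. Thus $K=\Delta_I\pi_IK$ by Lemma \ref{Lem:counit}.

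\begin{Ex}\label{Ex:gap}
Let $\mathcal U_w$ be the central reduction of $U(\mathfrak{sl}_2(\C))$ that acts on the $w$-dimensional simple module. Grade it so that the positive root vector has degree $1$. It has Verma modules $M'\subset M$ with top degrees $-w$ and $0$.

The algebras $\mathcal U_w\otimes\mathcal U_w$ are fibers of one family. In the block of $M\otimes M$ the critical integers are $0,-w,-2w$. The sum map
$$(M'\otimes M)\oplus(M\otimes M')\to M\otimes M$$
has kernel $M'\otimes M'$, which is killed by $\pi_I$ for $I=[-w,0]$. So $\Delta_I$ is not exact, although the $w-1$ integers below $I$ are not critical.
\end{Ex}

\section{Reduction to characteristic $p$}
\subsection{Forms of projectives}
Assume (A). Let $\Sring$ be a Noetherian domain over $\Ring$ whose fraction field $\K$ has characteristic $0$. Suppose that $f$ splits over $\Sring$. An {\it $h$-block} $\beta$ is a class of roots of $f$ modulo $\Z$, and $c_\beta$ denotes its largest element. Let $w\geqslant0$ be the largest integer that is a difference of two roots. For $\ell\geqslant N$ consider the following condition.
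\begin{itemize}
\item[($*_\ell$)] For all roots $c,c'$ and all integers $k$ with $|k|\leqslant w+\ell$, the element $c-c'-k$ is zero or invertible in $\Sring$.
\end{itemize}

Assume ($*_\ell$). For $n\leqslant w+N$, distinct roots of $f_n$ differ by units. So the decomposition $Q_n=\bigoplus_\gamma Q_n[\gamma]$ exists over $\Sring$ and commutes with base change. Put
$$P_\beta=\bigoplus_{j=0}^wQ_j[c_\beta-j]\langle-j\varpi\rangle.$$
Let $B_\beta$ be the opposite of the algebra of degree $0$ endomorphisms of this $\A_\Sring$-module.

\begin{Lem}\label{Lem:cover}
Let $\F$ be any field over $\Sring$ and let $\alpha\in\F$. To each pair $(\beta,z)$ with $z\in\Z$ and $c_\beta=\alpha+z$ in $\F$ assign the interval $I=[z-w,z]$.
\begin{enumerate}
\item These intervals form a cover for $\alpha$. The $\ell$ integers on either side of each interval are not critical.
\item $P_I=P_{\beta,\F}\langle z\varpi\rangle$ and $B_I=B_{\beta,\F}$.
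\end{enumerate}
\end{Lem}
\begin{proof}
If $i$ is critical, then $\alpha+i=c_\beta-j$ in $\F$ for some $\beta$ and $0\leqslant j\leqslant w$. So $i$ lies in the interval of $(\beta,i+j)$.

Now fix $(\beta,z)$. Suppose that a root $c$ equals $\alpha+z+k$ in $\F$, where $|k|\leqslant w+\ell$. By ($*_\ell$) we have $c=c_\beta+k$ in $\Sring$. So $c\in\beta$ and $-w\leqslant k\leqslant0$. This gives the claim on critical integers. Taking $c=c_{\beta'}$ shows that different pairs have disjoint intervals.

The first equality in (2) holds by construction. Degree $0$ maps $Q_j\langle-j\varpi\rangle\to P_\beta$ correspond to elements of $P_\beta^{-j}$. Since $h-c_\beta+j$ is nilpotent there, these maps factor through the summand $Q_j[c_\beta-j]$. So $B_\beta=\bigoplus_{j=0}^wP_\beta^{-j}$, which commutes with base change.
\end{proof}

For $\F=\K$, each $\alpha$ has at most one interval. Therefore the functors $P_{\beta,\K}\langle z\varpi\rangle\otimes_{B_{\beta,\K}}\bullet$ give an equivalence
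\begin{equation}\label{eq:char0}
\bigoplus_{\beta,z}B_{\beta,\K}\md\xrightarrow{\sim}\OCat^T_\nu(\A_\K).
\end{equation}
Following \cite{L}, we call $\bigoplus_{\beta,z}B_{\beta,\F}\md$ the {\it reduction} of $\OCat^T_\nu(\A_\K)$ to $\F$.

\subsection{Main results}
\begin{Thm}\label{Thm:reduction}
Assume (F). Suppose that $\A_\Sring$ is flat over $\Sring$ and that ($*_\ell$) holds for $\ell=(w+2)^C$. Let $\F$ be a field of positive characteristic over $\Sring$.
\begin{enumerate}
\item The covers of Lemma \ref{Lem:cover} define a standardly stratified structure on $\tilde\OCat(\A_\F)$.
\item Each $B_\beta$ is a projective $\Sring$-module of finite rank. The associated graded of $\tilde\OCat(\A_\F)$ is the reduction of $\OCat^T_\nu(\A_\K)$ to $\F$.
\item Let $V\in B_\beta\md$ be projective over $\Sring$. Then $P_\beta\otimes_{B_\beta}V$ is a flat $\Sring$-form of the object of $\OCat^T_\nu(\A_\K)$ corresponding to $V_\K$. Its reduction is the standardization of $V_\F$.
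\end{enumerate}
\end{Thm}

In the next theorem the objects of $\OCat(\A_\F)$ are viewed in the categories $\tilde\OCat_\Ifrak$ by means of Corollary \ref{Cor:finite}.

\begin{Thm}\label{Thm:main}
Let $\Ring$ be a Noetherian domain of characteristic $0$, and let $\A$ satisfy (F). There is a finitely generated $\Ring$-subalgebra $\Sring\subset\overline{\operatorname{Frac}\Ring}$, with fraction field $\K$, and there are flat $\Sring$-forms $P(\tau)$, $L(\tau)$ of the indecomposable projectives and of the simples of $\OCat^T_\nu(\A_\K)$, such that the following holds for every field $\F$ of positive characteristic over $\Sring$.
\begin{enumerate}
\item The covers of Lemma \ref{Lem:cover} define a standardly stratified structure on $\tilde\OCat(\A_\F)$.
\item Its associated graded is the reduction of $\OCat^T_\nu(\A_\K)$ to $\F$.
\item Its standard objects are the $P(\tau)_\F$, and its proper standard objects are the $L(\tau)_\F$.
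\end{enumerate}
\end{Thm}

By Lemma \ref{Lem:conditions} and Section \ref{SS_forms}, this applies to every quantization of a conical symplectic singularity with finite $Y^\nu$, and to all but finitely many primes.

\begin{Rem}
In \cite[Theorem 9.4]{L} the modular parameter is the reduction of a rational parameter $\bar\lambda$. By \cite[Lemma 9.2]{L}, the pre-order used there is the one of Lemma \ref{Lem:cover}. Our identification of the strata preserves top degrees, hence the highest weight order. So we recover that theorem by taking $\A=\A_{\bar\lambda}$.
\end{Rem}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{Thm:reduction}]
Theorem \ref{Thm:SS} and Lemma \ref{Lem:cover} give (1) and the description of the associated graded. It remains to prove the projectivity and flatness claims.

{\it Step 1}. Let $0\leqslant j\leqslant w$ and $\gamma=c_\beta-j$. The components of $Q_{j+N}[\gamma]$ are finitely generated over $\Sring$. By Lemma \ref{Lem:cover}(1), those of degree $>j$ vanish over every residue field of $\Sring$, so they vanish. The kernel of $Q_{j+N}\to Q_j$ is generated by the components of degree $>j$. Hence $Q_{j+N}[\gamma]\to Q_j[\gamma]$ is an isomorphism.

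{\it Step 2}. Let $\Bbbk$ be a residue field of $\Sring$. Since $\A_\Sring$ is flat,
$$\Tor_1^\Sring(Q_n,\Bbbk)=\ker\big(\A_\Sring\A_\Sring^{>n}\otimes_\Sring\Bbbk\to\A_\Bbbk\big).$$
This is a quotient of $Z_n(\A_\Bbbk)$, compatibly with $n$. By Proposition \ref{Prop:AR}(1), the map $\Tor_1^\Sring(Q_{j+N},\Bbbk)\to\Tor_1^\Sring(Q_j,\Bbbk)$ is zero. By Step 1 it is bijective on the summands labelled by $\gamma$. So these summands vanish. Thus all $P_\beta^i$, and hence $B_\beta$, are projective over $\Sring$.

{\it Step 3}. A simple $B_\beta$-module $V'$ is a module over $B_{\beta,\Bbbk}$ for some residue field $\Bbbk$. By Step 2,
$$\Tor_1^{B_\beta}(P_\beta^i,V')=\Tor_1^{B_{\beta,\Bbbk}}(P^i_{\beta,\Bbbk},V').$$
This vanishes, because $P^i_{\beta,\Bbbk}$ is projective by Proposition \ref{Prop:exact}. As $B_\beta$ is finite over the Noetherian ring $\Sring$, the finitely generated module $P_\beta^i$ is projective over $B_\beta$. So $P_\beta^i\otimes_{B_\beta}V$ is a summand of a finite sum of copies of $V$, and it is projective over $\Sring$. Tensor products commute with base change, and (3) follows.
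\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Adjoin the roots of $f$ to $\Ring$. Invert finitely many nonzero elements so that $\A$ becomes flat and ($*_\ell$) holds for $\ell=(w+2)^C$. Then Theorem \ref{Thm:reduction} gives (1) and (2), and these persist when $\Sring$ is enlarged.

Enlarge $\Sring$ so that every $B_{\beta,\K}$ is split. Its simple modules admit gradings, unique up to shift, and their projective covers are generated by idempotents of weight $0$. After inverting one more element, we obtain the following data:
\begin{itemize}
\item graded $\Sring$-free forms $V_1,\ldots,V_m$ of the simples, such that the map $B_\beta\to\prod_k\End_\Sring(V_k)$ is onto;
\item idempotents $\epsilon_k\in B_\beta$ of weight $0$, such that $\epsilon_kV_l$ has rank $\delta_{kl}$.
\end{itemize}
The kernel of the map lies in the radical of $B_{\beta,\K}$, so it is nilpotent. Hence, for every $\F$ and up to shifts, the $V_{k,\F}$ are the simple $B_{\beta,\F}$-modules and the $B_{\beta,\F}\epsilon_k$ are their projective covers. Take for $P(\tau)$ and $L(\tau)$ the shifts of $P_\beta\epsilon_k$ and of $P_\beta\otimes_{B_\beta}V_k$. Now (3) follows from Theorem \ref{Thm:reduction}(3).
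\end{proof}

\subsection{Bounds on $p$}
For $\Ring=\Ring_0[\paramq]$, a homomorphism from $\Ring$ to a field includes a choice of the quantization parameter.

\begin{Cor}\label{Cor:uniform}
Let $\Ring$ be a finitely generated ring and let $\A$ satisfy (F). There are an integer $p_0$ and finitely many characteristic $0$ domains $\Sring_k$ over $\Ring$ satisfying the conclusions of Theorem \ref{Thm:main}, such that every homomorphism $\Ring\to\overline\F_p$ with $p>p_0$ factors through some $\Sring_k$.
\end{Cor}
\begin{proof}
By Noetherian induction we may assume that $\Ring$ is a domain and that the claim holds for its proper quotients. If $\operatorname{char}\Ring>0$, take $p_0=\operatorname{char}\Ring$. Otherwise take $\Sring$ from Theorem \ref{Thm:main}. Since $\Sring$ is finitely generated over $\Ring$, there is $0\neq r\in\Ring$ such that every map $\Ring\to\overline\F_p$ not killing $r$ extends to $\Sring$. The other maps factor through $\Ring/(r)$.
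\end{proof}

Write $\lambda\in\Q^n$ as $(a_1,\ldots,a_n)/b$ in lowest terms, and put $\mathsf H(\lambda)=\max(2,|a_1|,\ldots,|a_n|,|b|)$.

\begin{Cor}\label{Cor:height}
Let $\A$ be flat over $\Ring=\Z[1/m][t_1,\ldots,t_n]$ and satisfy (F). There is $C'$ with the following property. Let $\lambda\in\Q^n$, and let $p>\mathsf H(\lambda)^{C'}$ be a prime. Then Theorem \ref{Thm:reduction} applies to the specialization $\A_\lambda$, where $\Sring$ is the local ring at any prime over $p$ in the splitting field of the specialization of $f$.
\end{Cor}
\begin{proof}
Write $\mathsf H=\mathsf H(\lambda)$. There is a constant $C_4$ such that all complex roots $c$ of the specialized polynomial satisfy $|c|\leqslant\mathsf H^{C_4}$, and all $qc$ are algebraic integers for some positive integer $q\leqslant\mathsf H^{C_4}$. In particular, $w\leqslant2\mathsf H^{C_4}$. The splitting field has degree at most $(\deg f)!$.

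So for $|k|\leqslant w+(w+2)^C$, the norm of $q(c-c'-k)$ is an integer of absolute value at most $\mathsf H^{C'}$, for a suitable $C'$. If $c-c'-k\neq0$, this norm is prime to $p$. Increase $C'$ so that $p$ does not divide $mbq$. Then $\Ring$ maps to $\Sring$, and ($*_\ell$) holds for $\ell=(w+2)^C$.
\end{proof}

\subsection{Non-isolated fixed points}
By Lemma \ref{Lem:conditions}, the next proposition applies to every $\nu$.

\begin{Prop}\label{Prop:nonisolated}
Assume only (A) and ($*_N$), and let $\F$ be a field of positive characteristic over $\Sring$. The stratum of $\tilde\OCat(\A_\F)$ labelled by $(\beta,z)$ is the category of finite dimensional graded $B_{\beta,\F}$-modules, where $B_\beta$ satisfies (\ref{eq:char0}). Every projective in the corresponding category $\OCat_{\leqslant z}$ has a finite filtration with quotients of the form $\Delta_I(V)$, where $I$ belongs to the cover.
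\end{Prop}
\begin{proof}
The first claim follows from Lemma \ref{Lem:cover} and Corollary \ref{Cor:finite}. For the second, apply Proposition \ref{Prop:layer} to the intervals from the top down. The process stops once we pass the degrees of a finite set of generators.
\end{proof}

Now we show that (SS1) can fail. Let $\g=\mathfrak{sl}_3$ over $\Z[1/6]$, and let $T=\mathbb G_m$ act through $h=\operatorname{diag}(\frac13,\frac13,-\frac23)$. Let $\A$ be the quotient of $U(\g)$ by two central elements that generate the augmentation ideal of the center over $\Q$. Then $\A_\C$ is the algebra of global differential operators on $\operatorname{SL}_3/B$.

The eigenvalues of $h$ in $\Ca_\nu(\A_\C)$ are $\langle\sigma\rho-\rho,h\rangle$ for $\sigma\in S_3$, that is, $0,-1,-2$. So for $p\gg0$ and $\alpha=0$ the cover consists of the intervals $[-2,0]+kp$, $k\in\Z$.

\begin{Prop}\label{Prop:counter}
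For all large $p$, axiom (SS1) fails in $\tilde\OCat(\A_\F)_{[-p-2,0]}$.
\end{Prop}
\begin{proof}
The space $W=\g^{-1}$ is abelian of rank $2$; let $\xi,\eta$ be a basis. The subalgebra $\g^0$ is spanned by $\mathfrak{sl}_2$ and $h$. Let $\Gamma^kW$ be the $k$th divided power of the $\mathfrak{sl}_2$-module $W$. Let $M(k,c)=S(W)\otimes\Gamma^kW$ be the parabolic Verma module in which $h$ acts on $\Gamma^kW$ by $c$.

Over $\Q$, the module $M(k,k/3)$ maps onto $S^k(\Q^3)$, bijectively in the top degree. The next component of $S^k(\Q^3)$ has dimension $k$. So the irreducible $\mathfrak{sl}_2$-submodule $\Gamma^{k+1}W\subset W\otimes\Gamma^kW$ lies in the kernel, and hence it is killed by $\g^1$. This gives a homomorphism
$$\phi:M(k+1,k/3-1)\to M(k,k/3),$$
which is defined over $\Z[1/6]$. The two central elements act on both modules by the same scalars. These scalars are polynomials in $k$ over $\Z[1/6]$ that vanish at $k=0$.

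Take $k=p$ and reduce mod $p$. Both modules become objects of $\OCat^0(\A_\F)$, with top degrees $-1$ and $0$. By Section \ref{SS_gap}, $\phi=\Delta_I\pi_I(\phi)$ for $I=[-2,0]$. In the monomial bases of the divided powers, $\phi$ is the $S(W)$-linear map
$$v_j\mapsto\xi u_{j-1}+\eta u_j,\qquad 0\leqslant j\leqslant p+1,\quad u_{-1}=u_{p+1}=0.$$
Its kernel is generated over $S(W)$ by $\sum_j(-\eta)^j\xi^{p+1-j}v_j$, which has degree $-p-2$. So $\pi_I(\phi)$ is an injective map of finite dimensional modules, while $\pi_{[-p-2,0]}\Delta_I\pi_I(\phi)$ is not injective.
\end{proof}

\section{An application}
Let $\OCat_\nu(\A)$ be the usual, non-equivariant, category $\OCat$. It consists of the finitely generated modules in which each vector is killed by $\A^{>n}$ for $n\gg0$.

\begin{Thm}\label{Thm:full}
Let $\A$ be an almost commutative $\C$-algebra satisfying (A), for example any quantization of a conical symplectic singularity with any $\nu$. Then $D^b(\OCat_\nu(\A))\to D^b(\A\md)$ is fully faithful.
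\end{Thm}
\begin{proof}
We may take $T=\mathbb G_m$. By Lemma \ref{Lem:poly}, $h$ acts locally finitely on every $M\in\OCat_\nu(\A)$. Its generalized eigenspaces give a grading that makes $M$ an object of $\OCat^T_\nu(\A)$.

Pass to the direct limit over $n$ in (\ref{eq:ss}). By Proposition \ref{Prop:AR}(2) the rows with $k>0$ vanish in the limit. So $\varinjlim_n\Ext^j(Q_n,M)=0$ for $j>0$.

In characteristic $0$ each block has finitely many critical integers. Hence the inverse system of summands $Q_n[\gamma]$ stabilizes to a module $P[\gamma]$, and $\Ext^j(P[\gamma],M)=0$ for $j>0$. Summing over all shifts of $M$ gives the same vanishing in the category of ungraded $\A$-modules. Every object of $\OCat_\nu(\A)$ is a quotient of a finite sum of modules $P[\gamma]$. So resolutions by such sums compute Ext both in $\OCat_\nu(\A)$ and in $\A\md$.
\end{proof}

\begin{thebibliography}{BLPW}
\bibitem[BL]{BL} R.~Bezrukavnikov, I.~Losev, {\it Categorical Heisenberg action I: rational Cherednik algebras}. arXiv:2408.02485.
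\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot, B.~Webster, {\it Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}. With an appendix by I.~Losev. Ast\'erisque 384 (2016).
\bibitem[BH]{BH} W.~Bruns, J.~Herzog, {\it Cohen--Macaulay rings}. Revised edition. Cambridge University Press, 1998.
\bibitem[E]{Eisenbud} D.~Eisenbud, {\it Commutative algebra with a view toward algebraic geometry}. Springer, 1995.
\bibitem[F]{Fiebig} P.~Fiebig, {\it Periodicity for subquotients of the modular category $\mathcal O$}. Transform. Groups.
\bibitem[G]{Gotzmann} G.~Gotzmann, {\it Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}. Math. Z. 158 (1978).
\bibitem[K]{Kaledin} D.~Kaledin, {\it Symplectic singularities from the Poisson point of view}. J. Reine Angew. Math. 600 (2006).
\bibitem[L1]{L} I.~Losev, {\it On modular categories $\mathcal O$ for quantized symplectic resolutions}. arXiv:1712.07726.
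\bibitem[L2]{L_loc} I.~Losev, {\it Localization theorems for quantized symplectic resolutions}. arXiv:2103.11193.
\bibitem[L3]{L_orbit} I.~Losev, {\it Deformations of symplectic singularities and orbit method for semisimple Lie algebras}. Selecta Math. 28 (2022).
\bibitem[LW]{LW} I.~Losev, B.~Webster, {\it On uniqueness of tensor products of irreducible categorifications}. Selecta Math. 21 (2015).
\bibitem[RW]{RW} A.~Rocha-Caridi, N.~Wallach, {\it Projective modules over graded Lie algebras I}. Math. Z. 180 (1982).
\bibitem[Se]{Seidenberg} A.~Seidenberg, {\it Differential ideals in rings of finitely generated type}. Amer. J. Math. 89 (1967).
\bibitem[So]{Soergel} W.~Soergel, {\it On the relation between intersection cohomology and representation theory in positive characteristic}. J. Pure Appl. Algebra 152 (2000).
\bibitem[Z]{Zhu} C.~Zhu, {\it Derived Ringel duality through finite subquotients of modular category $\mathcal O$}. arXiv:2611.04850.
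\end{thebibliography}
\end{document}
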